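\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator{\EFO}{EFO}
\DeclareMathOperator{\PE}{PE}
\DeclareMathOperator{\SPE}{SPE}
\DeclareMathOperator{\Fee}{Fee}
\DeclareMathOperator{\Vic}{Vic}
\DeclareMathOperator{\VCG}{VCG}
\DeclareMathOperator{\Err}{Err}
\newcommand{\E}{\mathbf{E}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\vals}{\mathbf{v}}
\newcommand{\allocs}{\mathbf{x}}
\newcommand{\prices}{\mathbf{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\EFOtwo}{\EFO^{(2)}}

\begin{document}

\title{Prior-free Mechanism Design for Multi-parameter Agents\\
via Sampled Information Rents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The theory of prior-free revenue maximization under general feasibility
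constraints rests on two assumptions: each agent's preference is a single
number, and the constraint treats the agents symmetrically. We remove both.
For agents with $d$-dimensional valuations in an arbitrary downward-closed
environment, we give an incentive compatible mechanism that is an
$O(d)$-approximation to the envy-free revenue benchmark, and we show that
this dependence on $d$ is the best possible.

A prior-free mechanism is judged on every valuation profile against a
benchmark. Hartline and Yan~\cite{HY11} proposed the {\em optimal envy-free
revenue}. This is the most that a seller who knows the valuations can earn by
posting one menu of priced outcomes and giving every agent a favorite entry,
subject to feasibility. They approximated it within a constant factor for
single-parameter agents in {\em downward-closed permutation environments},
where agents are assigned at random to the roles of a set system. Ha and
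Hartline~\cite{HH12} improved the factor to $30.4$ by combining a
{\em profit extractor} with an estimate of the revenue curve. They also
singled out symmetry as a basic and possibly restrictive assumption.

The definition of the benchmark needs neither assumption, but these mechanisms
need both. They rely on the fact that the optimal envy-free outcome maximizes
ironed virtual surplus. Without symmetry this fact is false, and with several
parameters there is no revenue curve to iron. Nor is it enough to compete
with simple pricings. Already for two goods, menus of any bounded size can
earn an arbitrarily small fraction of the revenue of the best menu of
lotteries~\cite{HN19}; see also~\cite{BCKW15}.

Our approach starts from the identity that revenue is welfare minus
{\em information rents}, the utility left to the agents. The
Vickrey--Clarke--Groves (VCG) mechanism handles welfare under any feasibility
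constraint. The rents of a menu depend neither on feasibility nor on which
agent has which valuation, so they can be estimated from a random sample of
the agents. We therefore run VCG on the remaining agents, let it choose the
menu together with the allocation, and include the estimated rents in its
objective as a cost. The sample is never used to choose a menu.

Two difficulties remain. First, VCG searches over all menus, and it may find
one whose rents the sample underestimates. We bound this error uniformly over
menus, with no dependence on the number of agents or the range of their
values. The bound uses one combinatorial quantity, the {\em exposure number}
$D(\gamma)$. This is the size of the largest family of valuations in which
each member outbids all the others on some outcome by a relative margin
$\gamma$. Second, the error can exceed the benchmark. We show that when it is
large, a different mechanism (VCG with a random fee, or the Vickrey auction)
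earns a proportionally large revenue.

Let $\EFO$ be the optimal envy-free revenue, $\EFOtwo$ the same with the
largest payment capped at the second largest, and $h_1$ the highest value that
any one agent can obtain. Our results are as follows. The upper bounds hold
in every downward-closed environment.
\begin{itemize}
\item For $d$-dimensional valuations there is an $O(d)$-approximation to
  $\EFOtwo$. A factor $\Omega(d)$ is necessary even for unit-demand agents and
  lotteries over $d$ digital goods.
\item For $d$-dimensional valuations there is a mechanism with revenue at least
  $(1-\eps)\EFO-(d/\eps)^{O(d)}h_1$. For large $d$ a loss of
  $(d/\eps)^{\Omega(d)}h_1$ is necessary.
\item For an arbitrary domain of non-negative valuations there is an
  $O\bigl(1+\int_0^1\ln D(\gamma)\,d\gamma\bigr)$-approximation to $\EFOtwo$.
  For every domain that is closed under scaling, no factor below
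  $\sup_\gamma\gamma\ln D(\gamma)$ is possible in all environments.
\end{itemize}
The case $d=1$ is a constant approximation for single-parameter agents with no
random permutation. Our absolute constants are large, and we do not improve
the known factors for symmetric single-parameter environments.

\paragraph{Related Work.}
The envy-free benchmark is developed in~\cite{HY11,DHY15}. The factor $30.4$
of~\cite{HH12} was lowered to $7.5$ by Devanur, Ha, and Hartline~\cite{DHH13}
and to $6.51$ by Chen, Gravin, and Lu~\cite{CGL15}, who also determined the
optimal factor for a digital good~\cite{CGL14}. These results are all for
symmetric environments with a single kind of service.

For multi-parameter agents, the closest work is that of Balcan, Blum,
Hartline, and Mansour~\cite{BBHM08}, which extends the random sampling
auctions of~\cite{GHW01,GH01}. With unlimited supply, they compete with the
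best member of a given class of pricings, up to an additive loss that grows
with the complexity of the class. Balcan, Prasad, and Sandholm~\cite{BPS21}
use a sample of the bidders to select an auction from a parameterized class.
With limited supply, VCG with randomized reserves or fees gives factors that
are logarithmic in the range of values or the size of the
market~\cite{GHKKKM05,MV08}. Our fee auction adapts this idea. Connections
between envy-freedom and incentives in the limit of large markets appear
in~\cite{JK07,AB19}. We know of no earlier mechanism that approximates the
best envy-free menu of lotteries within a factor that depends only on the
dimension, even for two goods in unlimited supply.

Several of our tools are borrowed. Discounting a menu so that near ties
resolve toward expensive entries is an idea usually attributed to Nisan.
Simulated competitors set prices in the replica--surrogate
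matchings of~\cite{HKM11,DW12}. The exposure number is a version with margins
of the star number of Hanneke and Yang~\cite{HaY15}. Our covering sets are
analogous to the kernels of~\cite{AHV04}, and we use them in a sample
compression argument~\cite{LW86}. The lower bounds combine the equal-revenue
distribution~\cite{GHKS04} with well-separated lotteries as
in~\cite{BCKW15,DHN14,HN19}.

\paragraph{Organization.}
Section~\ref{sec:prelim} defines the model, the benchmark, and the exposure
number. Section~\ref{sec:PE} gives the profit extractor and expresses its loss
as an error in estimating rents. Section~\ref{sec:rents} bounds this error.
Section~\ref{sec:mechanisms} assembles the mechanisms, and
Section~\ref{sec:lower} proves the lower bounds.

\section{Preliminaries}
\label{sec:prelim}

This section sets up the model and the two tools that the later sections share.

\paragraph{Model.}
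There is a set $N$ of $n\geq2$ agents. Each receives an {\em outcome} from a
set $\Omega$, which contains a null outcome $\bot$. Outcomes may be goods,
bundles, or lotteries. Agent $i$ has a private {\em valuation}
$v_i:\Omega\to\reals_{\geq0}$ with $v_i(\bot)=0$, which belongs to a known
{\em domain} $V$. Her utility for outcome $x$ at price $p$ is $v_i(x)-p$.

An {\em environment} is a non-empty set $X\subseteq\Omega^N$ of feasible
allocations. We assume that it is {\em downward closed}: replacing any
coordinate of a feasible allocation by $\bot$ leaves it feasible. We assume
neither symmetry nor convexity. So that our mechanisms are well defined,
$\Omega$ is a metric space, $X$ is compact, and valuations are continuous; any
finite $\Omega$ qualifies. For $M\subseteq N$, let $X_M$ be the set of feasible
allocations that are null outside $M$. The {\em stand-alone value} of agent
$i$ is $h_i=\max_{\allocs\in X}v_i(x_i)$. In the analysis we index the agents
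so that $h_1\geq h_2\geq\cdots\geq h_n$, and we ignore the trivial case
$h_1=0$.

The domain is {\em $d$-dimensional} if it lies in a $d$-dimensional linear
space of functions. The main example is $\Omega\subseteq\reals^d_{\geq0}$ with
$v(x)=v\cdot x$ for $v\in\reals^d_{\geq0}$. It covers additive and unit-demand
agents with lotteries over $d$ goods. The model of~\cite{HY11,HH12} is the
case where $d=1$, $\Omega=[0,1]$, and $X$ is the symmetric convex set of
achievable service probabilities.

Our mechanisms are {\em incentive compatible} in the following sense. For
every realization of the mechanism's coins, truthful reporting is a dominant
strategy and yields non-negative utility. (An outcome that is itself a
lottery is evaluated in expectation.) Their payments are non-negative. We
write $\mathcal M(\vals)$ for the expected revenue of mechanism $\mathcal M$
on the profile $\vals=(v_1,\ldots,v_n)$.

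\paragraph{Revenue Analysis.}
An allocation $\allocs\in X$ with prices $\prices\geq0$ is {\em envy free} if
\[
  v_i(x_i)-p_i\;\geq\;\max\{0,\;v_i(x_j)-p_j\}\qquad\text{for all }i,j\in N.
\]
Let $\EFO(\vals)$ be the supremum of $\sum_ip_i$ over envy-free pairs. No
mechanism can approximate the payment of a single agent with an outlying
value. The benchmark $\EFOtwo(\vals)$ is therefore the same supremum with the
largest $p_i$ replaced by the second largest. In the model
of~\cite{HY11,HH12} this is the usual $\EFO(v_2,v_2,v_3,\ldots,v_n)$. Since
$p_i\leq h_i$ for every $i$, the second largest price is at most $h_2$, and so
\begin{equation}\label{eq:efo2}
  \EFOtwo(\vals)\;\leq\;h_2+\sup\Bigl\{\sum\nolimits_{i\neq1}p_i\;:\;
  (\allocs,\prices)\text{ is envy free}\Bigr\}.
\end{equation}

\paragraph{VCG with costs.}
Let $M\subseteq N$, and let $C:X_M\to\reals$ be a lower semicontinuous cost
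function that does not depend on the reports of $M$. The mechanism $\VCG_C$
selects an allocation $\allocs\in X_M$ that maximizes
$\sum_{i\in M}v_i(x_i)-C(\allocs)$. Let $\Phi$ be this maximum, and let
$\Phi_{-i}$ be the maximum subject to $x_i=\bot$. Agent $i\in M$ pays
$v_i(x_i)-(\Phi-\Phi_{-i})$. We write $\allocs^{-i}$ for $\allocs$ with $x_i$
replaced by $\bot$.

\begin{lemma}\label{l:vcg}
$\VCG_C$ is incentive compatible, and when it selects $\allocs$, each agent
$i\in M$ pays at least $C(\allocs)-C(\allocs^{-i})$.
\end{lemma}

\begin{proof}
Whatever agent $i$ reports, her utility is the objective of the selected
allocation, evaluated with her true valuation, minus $\Phi_{-i}$. Her report
does not affect $\Phi_{-i}$. The truth is therefore optimal, and it gives her
$\Phi-\Phi_{-i}\geq0$. By downward closure $\allocs^{-i}$ is feasible, so
$\Phi_{-i}\geq\Phi-v_i(x_i)+C(\allocs)-C(\allocs^{-i})$.
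\end{proof}

\paragraph{Exposure numbers.}
An envy-free menu can target an agent if some outcome is worth noticeably more
to her than to anyone else. We measure a domain by the number of agents who
can be targeted at once.

\begin{definition}\label{d:exposure}
For $\gamma\in(0,1]$, valuations $v_1,\ldots,v_k\in V$ are
{\em $\gamma$-exposed} if there are outcomes $x_1,\ldots,x_k\in\Omega$ with
$v_j(x_i)<(1-\gamma)v_i(x_i)$ for all $j\neq i$. The {\em exposure number}
$D(\gamma)$ is the supremum of such $k$. For $L\geq1$, with
$\ln^+=\max\{\ln,0\}$, let
\[
  J(L)=\int_0^1\ln^+\frac{D(\gamma)}{L\gamma}\,d\gamma,
  \qquad\text{and let}\qquad
  J=J(1)=1+\int_0^1\ln D(\gamma)\,d\gamma .
\]
\end{definition}

The function $D$ is non-increasing with $D(1)=1$. It is right-continuous
because the defining inequalities are strict. Until Section~\ref{sec:lower} we
assume $J<\infty$. Then $D$ is finite, and $J(L)\to0$ as $L\to\infty$ by
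dominated convergence.

\begin{lemma}\label{l:dimension}
If $V$ is $d$-dimensional then $D(\gamma)\leq(3/\gamma)^d$ and
$J(L)\leq3(d+1)L^{-1/(d+1)}$. If $|\Omega|\leq k$ then $J\leq1+\ln k$.
\end{lemma}

\begin{proof}
Take a $\gamma$-exposed family of size $m\geq2$, so that every $v_i(x_i)$ is
positive. The linear map $v\mapsto(v(x_i)/v_i(x_i))_{i\leq m}$ sends the
family to points of $[0,1]^m$ at pairwise $\ell_\infty$-distance more than
$\gamma$. These points span a subspace of dimension at most $d$. In this
subspace, the balls of radius $\gamma/2$ around them are disjoint and lie in
the ball of radius $1+\gamma/2$ around the origin. Comparing volumes gives
$m\leq(1+2/\gamma)^d\leq(3/\gamma)^d$. Hence
$D(\gamma)/(L\gamma)\leq(c/\gamma)^{d+1}$ for $c=3L^{-1/(d+1)}$, and the bound
on $J(L)$ follows from $\int_0^\infty\ln^+(c/\gamma)\,d\gamma=c$. For the last
claim, the outcomes $x_i$ of an exposed family are distinct, so
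$D(\gamma)\leq k$.
\end{proof}

\section{Profit Extraction Mechanism}
\label{sec:PE}

Fix $\eps\in(0,1/2]$ and let $w=(1-\eps)/\eps$. The agents will be partitioned
into a {\em sample} $S$ and a {\em market} $M$, and each sampled agent will
stand for $w$ market agents. An allocation $\allocs\in X_M$ with prices
$\prices\in\reals^M_{\geq0}$ can be read as a menu. The {\em rent} that this
menu leaves to a valuation $v$ is
\[
  u(v;\allocs,\prices)=\max\Bigl\{0,\;\max_{i\in M}\,\bigl(v(x_i)-p_i\bigr)\Bigr\}.
\]

\begin{definition}[profit extractor, $\PE_S$]\label{d:PE}
Reject the agents in $S$, and run $\VCG_C$ on $M$ with the cost
\begin{equation}\label{eq:cost}
  C(\allocs)=\min_{\prices\geq0}\;\Bigl[(1-\eps)\sum_{i\in M}p_i
  +w\sum_{s\in S}u(v_s;\allocs,\prices)\Bigr].
\end{equation}
\end{definition}

Raising $p_i$ above every $v_s(x_i)$ cannot help, so the minimum is attained
and $C$ is continuous. The mechanism is incentive compatible by
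Lemma~\ref{l:vcg}. It maximizes, jointly over $\allocs$ and $\prices$,
\begin{equation}\label{eq:objective}
  \eps\sum_{i\in M}p_i+\Delta(\allocs,\prices),\qquad\text{where}\quad
  \Delta(\allocs,\prices)=\sum_{i\in M}\bigl(v_i(x_i)-p_i\bigr)
  -w\sum_{s\in S}u(v_s;\allocs,\prices).
\end{equation}
When valuations are linear and $X$ is a polytope, this is a linear program.

If the sample estimated the market's rents exactly, then $\Delta$ would be
zero for envy-free pairs and negative for all others. The objective would be
revenue with a penalty for envy. The extent to which $\Delta$ can be positive
is the {\em estimation error},
\[
  \Err(S)=\sup\{\Delta(\allocs,\prices)\;:\;\allocs\in X_M,\ \prices\geq0\}\;\geq\;0 .
\]

\begin{lemma}\label{l:PE}
Let $(\allocs^*,\prices^*)$ be envy free for all of $N$, and let
$u_i^*=v_i(x_i^*)-p_i^*$. Then
\[
  \PE_S(\vals)\;\geq\;\frac{1-\eps}{\eps}\Bigl[\eps\sum_{i\in M}p_i^*
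  +\sum_{i\in M}u_i^*-w\sum_{s\in S}u_s^*-\Err(S)\Bigr].
\]
\end{lemma}

\begin{proof}
Let $\allocs$ be the selected allocation and let $\prices$ attain the minimum
in~\eqref{eq:cost}. Replacing the menu entry $(x_i,p_i)$ by $(\bot,0)$
increases no rent, so $C(\allocs^{-i})\leq C(\allocs)-(1-\eps)p_i$. By
Lemma~\ref{l:vcg}, agent $i$ pays at least $(1-\eps)p_i$.
By~\eqref{eq:objective}, $\Phi\leq\eps\sum_{i\in M}p_i+\Err(S)$. The revenue is
therefore at least $\frac{1-\eps}{\eps}(\Phi-\Err(S))$.

To bound $\Phi$ from below, evaluate~\eqref{eq:objective} at the restriction of
$(\allocs^*,\prices^*)$ to $M$, which is feasible by downward closure. A
sampled agent $s$ envies no one in $(\allocs^*,\prices^*)$, so her rent from
this menu is at most $u_s^*$. Thus
$\Phi\geq\eps\sum_{i\in M}p_i^*+\sum_{i\in M}u_i^*-w\sum_{s\in S}u_s^*$.
\end{proof}

\begin{definition}[sampling profit extractor, $\SPE_\eps$]\label{d:SPE}
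Place each agent in $S$ independently with probability $\eps$, and run $\PE_S$.
\end{definition}

\begin{theorem}\label{t:PE}
For every $\vals$,
$\;\SPE_\eps(\vals)\geq(1-\eps)^2\EFO(\vals)-\E[\Err(S)]/\eps$.
\end{theorem}

\begin{proof}
Take expectations in Lemma~\ref{l:PE} for a fixed envy-free pair. The terms
$u_i^*$ cancel because $\Pr[i\in M]=1-\eps=w\Pr[i\in S]$. Then take the
supremum over envy-free pairs.
\end{proof}

\section{Sample Estimates of Information Rents}
\label{sec:rents}

It remains to bound the expected estimation error. We will show that for any
outcomes given to any set of market agents, the sample contains nearly its
share of agents who value those outcomes almost as highly. There are too many
sets and outcomes for a union bound, so we first replace them by a small
family of sets that does not depend on the sample.

Fix the profile $\vals$ and a margin $\gamma\in(0,1]$, and write $D=D(\gamma)$.

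\begin{definition}\label{d:cover}
Agent $j$ is a {\em substitute} for agent $i$ at outcome $x$ if
$v_j(x)\geq(1-\gamma)v_i(x)$. A set $Q$ of agents {\em covers} $i$ if, at every
outcome, some member of $Q$ is a substitute for $i$.
\end{definition}

Every agent is a substitute for herself. In any set of agents, those who are
not covered by the rest of the set are $\gamma$-exposed, so there are at most
$D$ of them.

\begin{lemma}\label{l:order}
The agents can be ordered so that, for every $m$ and at every outcome, the
$m$th agent has at least $m/(2D)$ substitutes among the first $m$ agents.
\end{lemma}

\begin{proof}
It suffices to show that every set $T$ of $m$ agents has a member with at least
$m/(2D)$ substitutes in $T$ at every outcome. We can then put her last and
repeat with the others.

Suppose instead that each $i\in T$ has fewer than $m/(2D)$ substitutes in $T$
at some outcome $x_i$. Form a graph on $T$ by joining each $i$ to her
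substitutes at $x_i$ other than herself. Its average degree is less than
$m/D-2$. By Tur\'an's theorem, a graph on $m$ vertices with average degree
$\delta$ has an independent set of size at least $m/(\delta+1)$, which here
exceeds $D$. But an independent set is $\gamma$-exposed by the outcomes $x_i$,
a contradiction.
\end{proof}

\begin{lemma}\label{l:kernel}
Every set $K$ of at most $m$ agents has a subset of size at most
$2D\log_2(2m)$ that covers every member of $K$.
\end{lemma}

\begin{proof}
We claim that every set $R$ of agents has a subset of size at most $2D$ that
covers at least half of $R$. This is clear if $|R|\leq2D$. Otherwise, draw $2D$
distinct members of $R$ in random order. At most $D$ of them are not covered
by the rest, so the first $2D-1$ cover the last with probability at least
$1/2$. Hence some $2D-1$ members cover at least half of the other members, as
well as themselves.

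Now apply the claim repeatedly to the members of $K$ that are still uncovered.
None remain after $\lfloor\log_2m\rfloor+1$ rounds.
\end{proof}

Let $N_m$ be the first $m$ agents in the order of Lemma~\ref{l:order}. For each
$Q\subseteq N_m$ with $|Q|\leq2D\log_2(2m)$, form the set of agents in $N_m$
that $Q$ does not cover. Let $\mathcal B_m$ be the family of these sets that
have at least $m/(2D)$ members, and let $\mathcal B=\bigcup_m\mathcal B_m$.
Using $\ln z\leq\frac4e z^{1/4}$, we have
\begin{equation}\label{eq:count}
  |\mathcal B_m|\;\leq\;(2m)^{2D\log_2(2m)}\;\leq\;e^{10D\sqrt m}.
\end{equation}

\begin{lemma}\label{l:container}
For every non-empty $A\subseteq N$ and all outcomes $(x_i)_{i\in A}$, there is
a set $B\in\mathcal B$ such that $A\subseteq B$ and every $j\in B$ satisfies
$v_j(x_i)\geq(1-\gamma)^2v_i(x_i)$ for some $i\in A$.
\end{lemma}

\begin{proof}
Let $m$ be the position of the last member of $A$ in the order, and let
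\[
  K=\{j\in N_m\;:\;v_j(x_i)<(1-\gamma)^2v_i(x_i)\text{ for all }i\in A\}.
\]
Let $Q\subseteq K$ be given by Lemma~\ref{l:kernel}, and let $B$ be the set of
agents in $N_m$ that $Q$ does not cover. Then $B$ is disjoint from $K$, which
gives the required inequality.

Suppose $j\in N_m$ is a substitute for some $i\in A$ at $x_i$. Any substitute
for $j$ at $x_i$ values $x_i$ at least $(1-\gamma)^2v_i(x_i)$ and so is not in
$Q$. Thus $j\in B$. Taking $j=i$ shows that $A\subseteq B$. Taking $i$ to be
the $m$th agent shows, by Lemma~\ref{l:order}, that $|B|\geq m/(2D)$. Hence
$B\in\mathcal B_m$.
\end{proof}

The sets in $\mathcal B_m$ have size linear in $m$, while the logarithm of
their number grows only as $\sqrt m$. So the sample represents all of them
well at once. We measure the worst shortfall by
\[
  Z_\gamma=\max\Bigl\{0,\;\max_{B\in\mathcal B}
  \bigl[(1-\gamma)|B\cap M|-w\,|B\cap S|\bigr]\Bigr\}.
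\]

\begin{lemma}\label{l:shortfall}
$\E[Z_\gamma]\leq1700\,(D/\gamma)^3/\eps^2$.
\end{lemma}

\begin{proof}
Let $\xi_j$ be $1-\gamma$ if $j\in M$ and $-w$ if $j\in S$. These variables
are independent, with $\E[\xi_j]=-(1-\eps)\gamma$ and
$\E[\xi_j^2]\leq(1-\eps)+\eps w^2=(1-\eps)/\eps$. Let $\theta=\gamma\eps/2$.
Since $e^z\leq1+z+z^2$ for $z\leq1$,
\[
  \E[e^{\theta\xi_j}]\;\leq\;1-(1-\eps)\gamma^2\eps/4\;\leq\;e^{-\gamma^2\eps/8}.
\]
Let $a=\gamma^2\eps/(16D)$. Each $B\in\mathcal B_m$ then satisfies
$\E[\exp(\theta\sum_{j\in B}\xi_j)]\leq e^{-am}$. By~\eqref{eq:count} and the
inequality $10D\sqrt m\leq am/2+50D^2/a$,
\[
  \E[e^{\theta Z_\gamma}]\;\leq\;1+\sum_{m\geq1}e^{10D\sqrt m-am}
  \;\leq\;1+\frac2a\,e^{50D^2/a}\;\leq\;e^{52D^2/a}.
\]
Jensen's inequality gives
$\E[Z_\gamma]\leq52D^2/(a\theta)=1664\,(D/\gamma)^3/\eps^2$.
\end{proof}

No single margin works for all agents, because welfare can exceed revenue by a
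factor that grows with $n$. We use coarse margins for large rents and fine
margins for small ones.

\begin{definition}\label{d:schedule}
For $L\geq1$, the {\em margin schedule} $g=g_L$ is given by $g(0)=0$ and
\[
  g(t)=\min\{\gamma\in(0,1]\;:\;D(\gamma)/\gamma\leq L\,t^{-1/6}\}
  \qquad\text{for }t\in(0,1].
\]
The {\em damped welfare} is
$G_L(\vals)=\sup_{\allocs\in X}\sum_i g\bigl(v_i(x_i)/h_1\bigr)\,v_i(x_i)$.
\end{definition}

The minimum exists because $D$ is right-continuous, $D\geq1$, and $D(1)=1$.
The schedule is non-decreasing.

\begin{theorem}\label{t:error}
For every $\vals$ and $L\geq1$,
$\;\E[\Err(S)]\leq3\,G_L(\vals)+3400\,L^3h_1/\eps^2$.
\end{theorem}

\begin{proof}
Fix the sample, an allocation $\allocs\in X_M$, and prices $\prices\geq0$. For
$i\in M$ and $s\in S$ let
\[
  y_i=v_i(x_i),\qquad\gamma_i=g(y_i/h_1),\qquad
  r_i=(1-2\gamma_i)y_i-p_i,\qquad u_s=u(v_s;\allocs,\prices).
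\]
Note that $r_i\leq y_i\leq h_1$. For a level $\tau\in(0,h_1)$, let
$A_\tau=\{i\in M:r_i>\tau\}$ and $\gamma=g(\tau/h_1)$. Every $i\in A_\tau$ has
$\gamma\leq\gamma_i$.

If $A_\tau$ is non-empty, apply Lemma~\ref{l:container} to it with margin
$\gamma$. For each $j$ in the resulting set $B$ there is an $i\in A_\tau$ with
$v_j(x_i)-p_i\geq(1-2\gamma)y_i-p_i\geq r_i>\tau$. Hence
\[
  w\,|\{s\in S:u_s>\tau\}|\;\geq\;w\,|B\cap S|
  \;\geq\;(1-\gamma)|B\cap M|-Z_\gamma
  \;\geq\;\sum_{i\in A_\tau}(1-\gamma_i)-Z_\gamma .
\]
The inequality between the outer terms is trivial when $A_\tau$ is empty. Let
$Z=\int_0^{h_1}Z_{g(\tau/h_1)}\,d\tau$.\footnote{Always take the
lexicographically first order that satisfies Lemma~\ref{l:order}. Then
$\mathcal B$ is piecewise constant in $\gamma$, so the integrand is
measurable.} Integrating over $\tau$ gives
\[
  w\sum_{s\in S}u_s\;\geq\;\sum_{i\in M}(1-\gamma_i)\max\{r_i,0\}-Z
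  \;\geq\;\sum_{i\in M}(y_i-p_i-3\gamma_iy_i)-Z .
\]
Thus $\Delta(\allocs,\prices)\leq3G_L(\vals)+Z$. The right side does not
depend on $(\allocs,\prices)$, so it also bounds $\Err(S)$. Finally, by
Lemma~\ref{l:shortfall} and the definition of $g$,
\[
  \E[Z]\;\leq\;\frac{1700L^3}{\eps^2}\int_0^{h_1}(\tau/h_1)^{-1/2}\,d\tau
  \;=\;\frac{3400L^3h_1}{\eps^2}.\qedhere
\]
\end{proof}

\section{Designed Mechanisms}
\label{sec:mechanisms}

The loss of the sampling profit extractor is controlled by the damped welfare
and by $h_1$. We now give an auction that earns a fraction of the damped
welfare, and then take convex combinations. We need two properties of the
margin schedule.

\begin{lemma}\label{l:schedule}
The schedule $g=g_L$ satisfies $\int_0^1g(t)\,\frac{dt}{t}=6J(L)$, and
$\int_0^tg(t')\,dt'\geq\frac67\,t\,g(t)$ for all $t\in[0,1]$.
\end{lemma}

\begin{proof}
We have $g(t)>\gamma$ exactly when $t>(L\gamma/D(\gamma))^6$. Writing $g(t)$ as
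$\int_0^1\mathbf 1[g(t)>\gamma]\,d\gamma$ and exchanging the integrals gives
the first claim.

For the second, let $0<t'\leq t$ and $\gamma=g(t')(t/t')^{1/6}$. If
$\gamma\leq1$ then
\[
  \frac{D(\gamma)}{\gamma}\;\leq\;\frac{D(g(t'))}{g(t')}\,(t'/t)^{1/6}\;\leq\;L\,t^{-1/6},
\]
so $g(t)\leq\gamma$. The same conclusion is trivial if $\gamma>1$. Hence
$g(t')\geq g(t)(t'/t)^{1/6}$, and the claim follows by integrating over $t'$.
\end{proof}

\begin{definition}[random fee auction, $\Fee_L$]\label{d:fee}
Parameterized by $L\geq1$:
\begin{enumerate}
\item Place each agent in $M$ independently with probability $1/2$, and reject
  the others. Let $\eta$ be the largest stand-alone value of a rejected agent,
  or $0$ if there is none.
\item Draw $t\in(0,1]$ with density $g_L(t)/(6J(L)\,t)$, and set the fee to
  $\alpha=\eta t$.
\item Run $\VCG_C$ on $M$ with the cost
  $C(\allocs)=\alpha\,|\{i:x_i\neq\bot\}|$.
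\end{enumerate}
\end{definition}

By Lemma~\ref{l:vcg}, this auction is incentive compatible and every agent it
serves pays at least $\alpha$.

\begin{lemma}\label{l:fee}
For every $\vals$, $\;G_L(\vals)\leq h_1+28\,J(L)\,\Fee_L(\vals)$.
\end{lemma}

\begin{proof}
Fix $\allocs\in X$ and let $y_i=v_i(x_i)$. Condition on a set $M$ that does not
contain agent $1$, so that $\eta=h_1$. Let $W(\alpha)$ be the optimal VCG
objective at fee $\alpha$, and let $k(\alpha)$ be the number of agents served.
The function $W$ is a maximum of affine functions, $-k(\alpha)$ is a
subgradient of it at $\alpha$, and $W(h_1)=0$. One feasible allocation gives
$x_i$ to exactly those $i\in M$ with $y_i>\alpha$. So for every
$\alpha\in[0,h_1]$,
\[
  \int_\alpha^{h_1}k(z)\,dz\;=\;W(\alpha)\;\geq\;\sum_{i\in M}\max\{y_i-\alpha,0\}
  \;=\;\int_\alpha^{h_1}|\{i\in M:y_i>z\}|\,dz .
\]
A non-negative non-decreasing function is a mixture of indicators of such
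upper intervals. The inequality therefore persists when both integrands are
weighted by $g(z/h_1)$ and integrated over $[0,h_1]$. The revenue at fee
$\alpha$ is at least $\alpha k(\alpha)$, so the conditional expected revenue is
at least
\[
  \frac1{6J(L)}\int_0^{h_1}g(\alpha/h_1)\,k(\alpha)\,d\alpha
  \;\geq\;\frac1{6J(L)}\sum_{i\in M}\int_0^{y_i}g(\alpha/h_1)\,d\alpha
  \;\geq\;\frac1{7J(L)}\sum_{i\in M}g(y_i/h_1)\,y_i ,
\]
where the last step is Lemma~\ref{l:schedule}. For each $i\neq1$, the event
that $1\notin M$ and $i\in M$ has probability $1/4$. The omitted term
$g(y_1/h_1)\,y_1$ is at most $h_1$.
\end{proof}

Theorem~\ref{t:PE}, Theorem~\ref{t:error}, and Lemma~\ref{l:fee} together
give, for all $\eps\in(0,1/2]$ and $L\geq1$,
\begin{equation}\label{eq:master}
  (1-\eps)^2\EFO(\vals)\;\leq\;\SPE_\eps(\vals)
  +\frac{84\,J(L)}{\eps}\,\Fee_L(\vals)+3500\,(L/\eps)^3\,h_1 .
\end{equation}
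Both of our main guarantees follow from this inequality.

\begin{theorem}\label{t:large}
Let $\eps\in(0,1/2]$ and choose $L$ with $J(L)\leq\eps^2/84$. Run $\SPE_\eps$
with probability $1-\eps$ and $\Fee_L$ with probability $\eps$. This mechanism
is incentive compatible. In every downward-closed environment and for every
$\vals$, its expected revenue is at least
\[
  (1-\eps)^3\EFO(\vals)-3500\,(L/\eps)^3\,h_1 .
\]
\end{theorem}

\begin{proof}
The revenue is at least $(1-\eps)\bigl(\SPE_\eps(\vals)+\eps\Fee_L(\vals)\bigr)$,
and the coefficient of $\Fee_L$ in~\eqref{eq:master} is at most $\eps$.
\end{proof}

For a purely multiplicative guarantee, we must replace $h_1$
in~\eqref{eq:master} by $h_2$ and then earn $h_2$. To earn it we use the
{\em Vickrey auction} $\Vic$, which is VCG without costs over the feasible
allocations that serve at most one agent. It satisfies $\Vic(\vals)=h_2$. To
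replace $h_1$, let $\SPE'$ and $\Fee'$ first discard each agent independently
with probability $1/2$ and then run $\SPE_{1/2}$ and $\Fee_1$, respectively, on
the agents that remain.

\begin{theorem}\label{t:main}
In every downward-closed environment, a convex combination of $\SPE'$, $\Fee'$,
and $\Vic$ is an incentive compatible $O(J)$-approximation to $\EFOtwo(\vals)$
for every $\vals$. The implied constant is absolute.
\end{theorem}

\begin{proof}
With $\eps=1/2$ and $L=1$, inequality~\eqref{eq:master} reads
\[
  \EFO\;\leq\;4\SPE_{1/2}+672\,J\,\Fee_1+112000\,h_1 .
\]
Apply it to the remaining agents, conditioned on agent $1$ being discarded.
Their largest stand-alone value is then at most $h_2$. An envy-free pair for
$N$ restricts to an envy-free pair for any subset, and each agent $i\neq1$
remains with probability $1/2$. So by~\eqref{eq:efo2}, the left side has
conditional expectation at least $(\EFOtwo(\vals)-h_2)/2$. Conditioning on an
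event of probability $1/2$ at most doubles an expected revenue. Therefore
\[
  \EFOtwo(\vals)\;\leq\;16\SPE'(\vals)+2688\,J\,\Fee'(\vals)+224001\Vic(\vals).
\]
Run the three mechanisms with probabilities proportional to these coefficients.
The approximation factor is their sum, which is $O(J)$ because $J\geq1$.
\end{proof}

For $d$-dimensional valuations, Lemma~\ref{l:dimension} gives $J\leq3(d+1)$ and
allows $L=(252(d+1)/\eps^2)^{d+1}$ in Theorem~\ref{t:large}. Replacing $\eps$
by $\eps/3$ yields the following.

\begin{corollary}\label{c:main}
For $d$-dimensional valuations, every downward-closed environment has an
incentive compatible $O(d)$-approximation to $\EFOtwo$. For each
$\eps\in(0,1/2]$ it also has an incentive compatible mechanism with revenue at
least $(1-\eps)\EFO(\vals)-(d/\eps)^{O(d)}h_1$. If there are only $k\geq2$
outcomes, it has an $O(\log k)$-approximation to $\EFOtwo$.
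\end{corollary}

\section{Lower Bounds}
\label{sec:lower}

We now show that the three bounds of Corollary~\ref{c:main} are tight, and that
exposure obstructs approximation in general domains. The results of this
section apply to every mechanism that is truthful and individually rational in
expectation. They all come from one construction, in which an envy-free menu
collects a $\gamma$ fraction of the welfare.

\begin{lemma}\label{l:lower}
Let $\gamma\in(0,1]$ and $\allocs\in X$. Let $a_1,\ldots,a_n$ be valuations
whose positive multiples lie in $V$, such that $a_i(x_i)=1$ and
$a_j(x_i)\leq1-\gamma$ for all $j\neq i$. Suppose that each agent $i$ has
stand-alone value at most $\kappa$ under $a_i$.
\begin{enumerate}
\item No mechanism approximates $\EFOtwo$ within a factor less than
  $(\gamma\ln n)/\kappa$.
\item Suppose $\kappa=1$, $\eps\in(0,1/2]$, and $\gamma\ln n\geq8\eps$. If a
  mechanism earns at least $(1-\eps)\EFO(\vals)-\Lambda h_1$ on every $\vals$,
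  where $\Lambda\geq0$, then $\Lambda\geq\eps\sqrt n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v_i=z_ia_i$, where the $z_i\in[1,H]$ are independent with
$\Pr[z_i\geq t]=1/t$ for $t\in[1,H]$.

Every mechanism has expected revenue at most $\kappa n$. To see this, fix the
other reports, and let $q(z)\in[0,\kappa]$ be the expected value under $a_i$ of
agent $i$'s outcome when she reports $za_i$. By the characterization of
truthful mechanisms~\cite{M81}, $q$ is non-decreasing and her payment is at
most
\[
  zq(z)-\int_1^zq(t)\,dt\;=\;\int_0^{q(z)}t_\ell\,d\ell,
  \qquad\text{where }t_\ell=\inf\{t\geq1:q(t)\geq\ell\}.
\]
Each level $\ell\leq\kappa$ contributes at most
$t_\ell\Pr[z_i\geq t_\ell]\leq1$ to the expectation.

On the other hand, $\allocs$ is envy free at the prices
$p_i=1-\gamma+\gamma z_i\geq1$. Indeed, agent $i$ has utility
$(1-\gamma)(z_i-1)\geq0$ for her own entry and at most $(1-\gamma)z_i-1$ for any
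other.

For the first part take $H=\infty$, so that $1/z_i$ is uniform on $(0,1]$. For
$j\geq2$, the $j$th largest of the $z_i$ has mean $n/(j-1)$. Hence
$\E[\EFOtwo]\geq\gamma\sum_{j=2}^nn/(j-1)\geq\gamma n\ln n$.

For the second part take $H=\sqrt n$. Then $h_1\leq\sqrt n$ and
$\E[z_i]=1+\ln H$, so $\E[\EFO]\geq n(1+\gamma\ln H)\geq(1+4\eps)n$. Since
$(1-\eps)(1+4\eps)\geq1+\eps$, the guarantee implies
$n\geq(1+\eps)n-\Lambda\sqrt n$.
\end{proof}

Call a domain {\em scalable} if it satisfies two conditions. First, it is closed
under multiplication by positive numbers. Second, for each outcome $x$ and
$t\in[0,1]$ some outcome is worth $t\,v(x)$ to every $v\in V$. A lottery
between $x$ and $\bot$ is such an outcome.

\begin{theorem}\label{t:lower-general}
If a scalable domain admits a $\beta$-approximation to $\EFOtwo$ in every
downward-closed environment, then $\beta\geq\sup_\gamma\gamma\ln D(\gamma)$.
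\end{theorem}

\begin{proof}
Take a $\gamma$-exposed family of any size $n\geq2$. Scale its outcomes down
until all $v_i(x_i)$ are equal, and scale the valuations by a common factor so
that this value is $1$. Both steps preserve exposure. Now apply
Lemma~\ref{l:lower} with $X=\prod_i\{x_i,\bot\}$ and $\kappa=1$.
\end{proof}

Theorems~\ref{t:main} and~\ref{t:lower-general} thus place the optimal factor
for every scalable domain between $\sup_\gamma\gamma\ln D(\gamma)$ and
$O(1+\int_0^1\ln D(\gamma)\,d\gamma)$. These two quantities can differ in
general. For the domains below, the upper bounds are matched already with
unlimited supply.

\begin{theorem}\label{t:lower}
Let $V=\reals^d_{\geq0}$ with $v(x)=v\cdot x$, let $d\geq2$, and let supply be
unlimited, i.e., $X=\Omega^N$. Each of the following holds for a suitable
number of agents.
\begin{enumerate}
\item If $\Omega=\{x\geq0:\sum_jx_j\leq1\}$, the lotteries over $d$ goods, then
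  every approximation to $\EFOtwo$ has factor $\Omega(d)$.
\item If $\Omega=\{x\geq0:\|x\|_2\leq1\}$, $d$ exceeds an absolute constant,
  and $\eps\in(0,1/2]$, then a guarantee of $(1-\eps)\EFO-\Lambda h_1$ requires
  $\Lambda\geq(d/\eps)^{\Omega(d)}$.
\item If $\Omega$ consists of the $d$ goods and $\bot$, then every
  approximation to $\EFOtwo$ has factor at least $\ln d$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $r=\lfloor d/2\rfloor$ and let $q\geq2$ be an integer. A Hamming ball of
radius $r/4$ in $\{0,\ldots,q-1\}^r$ has at most
$\sum_{j\leq r/4}\binom rj(q-1)^{r/4}\leq1.76^r(q-1)^{r/4}\leq q^{5r/6}$
elements. We can therefore greedily choose $n\geq q^{r/6}$ words, any two of
which differ in more than $r/4$ places. Map a word $(c_1,\ldots,c_r)$ to the
non-negative unit vector
\[
  b=r^{-1/2}(\cos\theta_1,\sin\theta_1,\ldots,\cos\theta_r,\sin\theta_r),
  \qquad\text{where }\theta_j=\frac{\pi c_j}{2(q-1)},
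\]
padded with a zero if $d$ is odd. Since $1-\cos\theta\geq4\theta^2/\pi^2$ for
$|\theta|\leq\pi/2$, the resulting vectors $b_1,\ldots,b_n$ satisfy
$b_i\cdot b_j\leq1-\gamma$ for $i\neq j$, with $\gamma=1/(4q^2)$. Moreover,
\[
  \gamma\ln n\;\geq\;\frac{r\ln2}{24q^2}\;\geq\;\frac{r}{35q^2}.
\]

For the first part, take $q=2$, $x_i=b_i/\sqrt{2r}$, and $a_i=\sqrt{2r}\,b_i$.
Each $x_i$ is a lottery, and the coordinates of $a_i$ are at most $\sqrt2$.
Lemma~\ref{l:lower} with $\kappa=\sqrt2$ gives a factor of at least $r/200$.

For the second part, take $x_i=a_i=b_i$, so that $\kappa=1$, and take
$q=\lfloor\sqrt{r/(280\eps)}\rfloor$. For large $d$ we have
$q\geq(d/\eps)^{1/4}\geq2$. This choice ensures $\gamma\ln n\geq8\eps$, so
Lemma~\ref{l:lower} gives
$\Lambda\geq\eps q^{r/12}\geq(d/\eps)^{r/48-1}$.

For the third part, let $n=d$ and let $x_i=a_i$ be the $i$th coordinate
vector. Then Lemma~\ref{l:lower} applies with $\gamma=\kappa=1$.
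\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AHV04}
P.~K. Agarwal, S.~Har-Peled, and K.~R. Varadarajan.
Approximating extent measures of points.
{\em Journal of the ACM}, 2004.

\bibitem{AB19}
E.~M. Azevedo and E.~Budish.
Strategy-proofness in the large.
{\em Review of Economic Studies}, 2019.

\bibitem{BBHM08}
M.-F. Balcan, A.~Blum, J.~D. Hartline, and Y.~Mansour.
Reducing mechanism design to algorithm design via machine learning.
{\em Journal of Computer and System Sciences}, 2008.

\bibitem{BPS21}
M.-F. Balcan, S.~Prasad, and T.~Sandholm.
Learning within an instance for designing high-revenue combinatorial auctions.
In {\em IJCAI}, 2021.

\bibitem{BCKW15}
P.~Briest, S.~Chawla, R.~Kleinberg, and S.~M. Weinberg.
Pricing lotteries.
{\em Journal of Economic Theory}, 2015.

\bibitem{CGL14}
N.~Chen, N.~Gravin, and P.~Lu.
Optimal competitive auctions.
In {\em STOC}, 2014. arXiv:1401.0880.

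\bibitem{CGL15}
N.~Chen, N.~Gravin, and P.~Lu.
Competitive analysis via benchmark decomposition.
In {\em EC}, 2015. arXiv:1411.2079.

\bibitem{DW12}
C.~Daskalakis and S.~M. Weinberg.
Symmetries and optimal multi-dimensional mechanism design.
In {\em EC}, 2012.

\bibitem{DHH13}
N.~R. Devanur, B.~Q. Ha, and J.~D. Hartline.
Prior-free auctions for budgeted agents.
In {\em EC}, 2013. arXiv:1212.5766.

\bibitem{DHY15}
N.~R. Devanur, J.~D. Hartline, and Q.~Yan.
Envy freedom and prior-free mechanism design.
{\em Journal of Economic Theory}, 2015. arXiv:1212.3741.

\bibitem{DHN14}
S.~Dughmi, L.~Han, and N.~Nisan.
Sampling and representation complexity of revenue maximization.
In {\em WINE}, 2014.

\bibitem{GH01}
A.~V. Goldberg and J.~D. Hartline.
Competitive auctions for multiple digital goods.
In {\em ESA}, 2001.

\bibitem{GHKS04}
A.~V. Goldberg, J.~D. Hartline, A.~R. Karlin, and M.~Saks.
A lower bound on the competitive ratio of truthful auctions.
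In {\em STACS}, 2004.

\bibitem{GHW01}
A.~V. Goldberg, J.~D. Hartline, and A.~Wright.
Competitive auctions and digital goods.
In {\em SODA}, 2001.

\bibitem{GHKKKM05}
V.~Guruswami, J.~D. Hartline, A.~R. Karlin, D.~Kempe, C.~Kenyon, and F.~McSherry.
On profit-maximizing envy-free pricing.
In {\em SODA}, 2005.

\bibitem{HH12}
B.~Q. Ha and J.~D. Hartline.
Mechanism design via consensus estimates, cross checking, and profit extraction.
In {\em SODA}, 2012.

\bibitem{HaY15}
S.~Hanneke and L.~Yang.
Minimax analysis of active learning.
{\em Journal of Machine Learning Research}, 2015.

\bibitem{HN19}
S.~Hart and N.~Nisan.
Selling multiple correlated goods: Revenue maximization and menu-size complexity.
{\em Journal of Economic Theory}, 2019.

\bibitem{HKM11}
J.~D. Hartline, R.~Kleinberg, and A.~Malekian.
Bayesian incentive compatibility via matchings.
In {\em SODA}, 2011.

\bibitem{HY11}
J.~D. Hartline and Q.~Yan.
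Envy, truth, and profit.
In {\em EC}, 2011.

\bibitem{JK07}
M.~O. Jackson and I.~Kremer.
Envy-freeness and implementation in large economies.
{\em Review of Economic Design}, 2007.

\bibitem{LW86}
N.~Littlestone and M.~K. Warmuth.
Relating data compression and learnability.
Manuscript, 1986.

\bibitem{MV08}
S.~Micali and P.~Valiant.
Revenue in truly combinatorial auctions and adversarial mechanism design.
Technical Report MIT-CSAIL-TR-2008-039, 2008.

\bibitem{M81}
R.~B. Myerson.
Optimal auction design.
{\em Mathematics of Operations Research}, 1981.

\end{thebibliography}

\end{document}
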